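\documentclass[twoside,leqno,10pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title[Low-lying zeros of elliptic curve $L$-functions]
{On the Large Sieve and the Low-lying Zeros of Elliptic Curve $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the unconditional density theorem of
Baier and Zhao for the low-lying zeros of the $L$-functions of the curves
$y^2=x^3+ax+b$. Beyond the explicit formula and Hasse's bound, it needs only the
classical large sieve inequality and elementary arguments. Dirichlet
$L$-functions and their zeros play no part. The proof also widens the admissible
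support from $(-7/10,7/10)$ to $(-17/24,17/24)$.
\end{abstract}

\maketitle

\noindent{\bf Mathematics Subject Classification (2020)}: 11G05, 11G40, 11L07,
11M41, 11N35.

\medskip
\noindent{\bf Keywords}: one-level density, elliptic curves, large sieve,
average analytic rank

\section{Introduction and Statements of Results}

Random matrix theory predicts that the zeros of elliptic curve $L$-functions near
$s=1$ behave, on average, like the eigenvalues near $1$ of large orthogonal
matrices. For the family of all elliptic curves this has been confirmed only for
test functions whose Fourier transforms have small support. The size of the
support matters because, under the generalized Riemann hypothesis (GRH), it
governs the resulting bound for the average analytic rank.

Let $\mathcal F$ consist of the curves
\[
E=E_{a,b}:\ y^2=x^3+ax+b
\]
with integers $a,b\ge1$. We write $\Delta=-16(4a^3+27b^2)$ for the discriminant,
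$N_E$ for the conductor and $L(s,E)$ for the Hasse-Weil $L$-function, whose
central point is $s=1$. Let $\phi$ be an even Schwartz function whose Fourier
transform $\hat\phi$ has compact support, so that $\phi$ is entire. For $X\ge2$
put
\[
D(E;\phi)=\sum_{\rho}\phi\left(\frac{\rho-1}{2\pi i}\log X\right),
\]
where $\rho$ ranges over the non-trivial zeros of $L(s,E)$, with multiplicity.
Fix $w\in C_0^\infty((0,\infty)^2)$, let $A=X^{1/3}$, $B=X^{1/2}$ and
$w_X(E_{a,b})=w(a/A,b/B)$, and define
\[
\mathcal D(\mathcal F;\phi,w_X)=\sum_{E\in\mathcal F}D(E;\phi)w_X(E),
\qquad
W_X(\mathcal F)=\sum_{E\in\mathcal F}w_X(E).
\]
Our main result assumes no unproved hypothesis.

\begin{theorem}\label{main}
If the support of $\hat\phi$ lies in $(-17/24,17/24)$, then
\[
\mathcal D(\mathcal F;\phi,w_X)
=\left[\hat\phi(0)+\frac12\phi(0)\right]W_X(\mathcal F)
+O_{\phi,w}\left(\frac{AB}{\sqrt{\log X}}\right).
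\]
\end{theorem}

Since $W_X(\mathcal F)=\hat w(0,0)AB+O(B)$, this is an asymptotic formula unless
the main term degenerates. As $17/24>7/10$, it contains the theorem of S. Baier
and L. Zhao \cite[Theorem 1]{BZ}, in which the interval is $(-7/10,7/10)$.

The earlier work of A. Brumer \cite{Br} and D. R. Heath-Brown \cite{HB}, done
under GRH for elliptic curves, corresponds to the endpoints $5/9$ and $2/3$.
M. P. Young \cite{Yo} reached $7/9$ under GRH, which he needed crucially for
Dirichlet $L$-functions. Baier and Zhao passed $2/3$ unconditionally. They kept
Young's expansion into Dirichlet characters and, in place of GRH, used new zero
density estimates, moments of Dirichlet $L$-functions, the bounds of Burgess and
Weyl, and Heath-Brown's quadratic large sieve. We know of no other published
proof of their theorem.

The proof below uses none of these tools. It returns to the method of
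Heath-Brown \cite{HB}, from which we take Poisson summation followed by
reciprocity, and the passage from primes to all integers by Cauchy's inequality.
We add one observation: the periodic functions that arise satisfy an exact
orthogonality relation (Lemma~\ref{orth}). Because of it, the classical large
sieve handles the whole sum. Baier and Zhao \cite[Section 12]{BZ} had suggested
that a large sieve with square moduli, applied to one part of their
decomposition, might improve their exponent, though they expected this to
complicate the argument.

The usual consequences follow. In \cite{BZ} the first has $27/14$ in place of
$65/34$.

\begin{corollary}\label{cor1}
Suppose that $w\ge0$ is not identically zero and that GRH holds for all
$L(s,E)$ with $E\in\mathcal F$. Then
\[
\limsup_{X\to\infty}\frac1{W_X(\mathcal F)}\sum_{E\in\mathcal F}
w_X(E)\operatorname{ord}_{s=1}L(s,E)\le\frac12+\frac{24}{17}=\frac{65}{34}.
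\]
\end{corollary}

\begin{proof}
Take $\phi=\hat g^2$, where $g\ge0$ is smooth, even and compactly supported in
$(-17/48,17/48)$. Under GRH we have
$\phi(0)\operatorname{ord}_{s=1}L(s,E)\le D(E;\phi)$. The ratio
$\hat\phi(0)/\phi(0)=\int g^2/(\int g)^2$ tends to $24/17$ as $g$ approaches the
indicator function of the interval.
\end{proof}

By the work of Gross-Zagier \cite{GZ} and Kolyvagin \cite{Ko}, a curve of
analytic rank at most $1$ has the same algebraic rank and a finite
Tate-Shafarevich group. This gives

\begin{corollary}
Under the hypotheses of Corollary~\ref{cor1}, the curves with equal algebraic
and analytic ranks and finite Tate-Shafarevich group carry a proportion at least
$3/68+o(1)$ of the weight $W_X(\mathcal F)$.
\end{corollary}

\section{General Approach}

Write the Euler factor of $L(s,E)$ at $p$ as
$(1-\alpha_pp^{-s})^{-1}(1-\beta_pp^{-s})^{-1}$, where
$|\alpha_p|,|\beta_p|\le\sqrt p$. Since $E$ is modular \cite{Wi,TW,BCDT}, we have
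the explicit formula (see \cite[Section 4]{ILS} or \cite[Section 5.5]{IK})
\[
D(E;\phi)=\hat\phi(0)\frac{\log N_E}{\log X}
-\sum_p\sum_{j\ge1}(\alpha_p^j+\beta_p^j)\,
\hat\phi\left(\frac{j\log p}{\log X}\right)\frac{2\log p}{p^j\log X}
+O\left(\frac1{\log X}\right).
\]
The error term comes from the gamma factor and is independent of $E$. It also
absorbs the terms with $j\ge3$. For $p>3$ put
\[
\lambda_{a,b}(p)=-\sum_{x\bmod p}\leg{x^3+ax+b}{p},
\]
so that $|\lambda_{a,b}(p)|\le2\sqrt p$. If $p\nmid6\Delta$, then
\[
\alpha_p+\beta_p=\lambda_{a,b}(p),\qquad
\alpha_p^2+\beta_p^2=\left(\lambda_{a,b}(p)^2-p\right)-p.
\]
On the support of $w_X$ we have $|\Delta|\asymp X$, and splitting at $p=\log X$
gives $\sum_{p\mid6\Delta}p^{-1/2}\log p\ll\sqrt{\log X}$. At a cost of
$O(1/\sqrt{\log X})$, we may therefore drop $p=2,3$ and use these two expressions
for all $p>3$. By Mertens' estimate, the final term $-p$ contributes
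$2\int_0^\infty\hat\phi(2u)\dif u=\frac12\phi(0)$, up to $O(1/\log X)$. Summing
over $\mathcal F$, we find
\begin{equation}\label{start}
\mathcal D(\mathcal F;\phi,w_X)
=\left[\hat\phi(0)+\frac12\phi(0)\right]W_X(\mathcal F)
-\frac{\hat\phi(0)\,\mathcal C+2\mathcal P_1+2\mathcal P_2}{\log X}
+O\left(\frac{AB}{\sqrt{\log X}}\right),
\end{equation}
where
\begin{align*}
\mathcal C&=\sum_{E\in\mathcal F}w_X(E)\log\frac{|\Delta|}{N_E},\\
\mathcal P_1&=\sum_{p>3}\frac{\log p}{p}\,
\hat\phi\left(\frac{\log p}{\log X}\right)
\sum_{a,b}\lambda_{a,b}(p)\,w\left(\frac aA,\frac bB\right),\\
\mathcal P_2&=\sum_{p>3}\frac{\log p}{p^2}\,
\hat\phi\left(\frac{2\log p}{\log X}\right)
\sum_{a,b}\left(\lambda_{a,b}(p)^2-p\right)w\left(\frac aA,\frac bB\right).
\end{align*}
Theorem~\ref{main} follows once each of these three sums is shown to be $O(AB)$.
For $\mathcal C$ and $\mathcal P_2$ this is routine and is done in
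section~\ref{secondary}. The difficulty lies in $\mathcal P_1$.

We transform $\mathcal P_1$ as in \cite{HB,Yo}. Let $\tau_p$ be the quadratic
Gauss sum, so that $|\tau_p|=\sqrt p$. Summing first over $b$, we get
\begin{align*}
\sum_{a,b\bmod p}\lambda_{a,b}(p)\,e\left(\frac{ah+bk}p\right)
&=-\tau_p\leg kp\sum_{a,x\bmod p}e\left(\frac{a(h-kx)-kx^3}p\right)\\
&=-p\tau_p\leg kp e\left(-\frac{h^3\bar k^2}p\right),
\end{align*}
where the last expression is read as $0$ if $p\mid k$. Poisson summation in $a$
and $b$ modulo $p$ then gives
\begin{equation}\label{poisson}
\sum_{a,b}\lambda_{a,b}(p)\,w\left(\frac aA,\frac bB\right)
=-\frac{AB\tau_p}{p}\,S(p),
\end{equation}
with
\begin{equation}\label{Sdef}
S(p)=\sum_{h,k\in\mathbb Z}\leg kp e\left(-\frac{h^3\bar k^2}p\right)
\hat w\left(\frac{hA}p,\frac{kB}p\right).
\end{equation}
It will suffice to bound $\sum_{P<p\le2P}|S(p)|^2$ by slightly less than $P^2$.

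Here is the idea. The sum \eqref{Sdef} is essentially over $|h|\le H=P/A$ and
$|k|\le K=P/B$. For $p\nmid k$, the Chinese remainder theorem gives the
reciprocity law
\begin{equation}\label{recip}
e\left(-\frac{h^3\bar k^2}p\right)
=e\left(\frac{h^3\bar p}{k^2}\right)e\left(-\frac{h^3}{k^2p}\right).
\end{equation}
Apart from a smooth factor, each term of $S(p)$ is thus a function of $p$ with
period $4k^2$. The frequencies of these functions are $\gg K^{-4}$ apart, and
different values of $k$ nearly always give orthogonal functions. The large sieve
should therefore bound the mean square by about $(P+K^4)HK$, which is below $P^2$
up to $P=X^{17/24}$. Sections~\ref{meanvalue} and \ref{final} make this precise.

\section{Notations}

We write $e(x)=\exp(2\pi ix)$ and $\hat f(y)=\int f(x)e(-x\cdot y)\dif x$. The
letters $p$ and $\ell$ denote primes, and $\omega(k)$ is the number of distinct
prime factors of $k$. In a fraction, $\bar n$ is the inverse of $n$ modulo the
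denominator. For a periodic function $f$ on $\mathbb Z$, we let $\|f\|^2$ be the
mean of $|f|^2$ over a period. Two such functions $f,g$ are \emph{orthogonal} if
$f\overline{g}$ has mean zero. Following \cite{BZ}, $d_0$ is the least positive
integer whose cube is divisible by $d$; thus $d\mid h^3$ if and only if
$d_0\mid h$. Implied constants may depend on $\phi$, $w$ and an arbitrary
$\varepsilon>0$.

\section{Preliminaries}

Let $0<\delta\le1/2$, and let $\Theta\subset\mathbb Q/\mathbb Z$ be a finite set
whose distinct points are at least $\delta$ apart. If
$f(n)=\sum_{\theta\in\Theta}c_\theta e(n\theta)$, then
$\|f\|^2=\sum|c_\theta|^2$. The classical large sieve inequality
\cite[Theorem 7.7]{IK}, in its dual form, states that
\begin{equation}\label{LS}
\sum_{n\in I}|f(n)|^2\le\left(|I|+\delta^{-1}\right)\|f\|^2
\end{equation}
for any interval $I$ of length $|I|$. A device of P. X. Gallagher \cite{Ga}
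allows the coefficients to vary with $n$.

\begin{lemma}\label{sieve}
Let $F(x,n)=\sum_{\theta\in\Theta}c_\theta(x)e(n\theta)$, where each $c_\theta$
is continuously differentiable on $[P,2P]$. If $0<Y\le P$, then
\[
\sum_{P<n\le2P}|F(n,n)|^2\ll\left(1+\frac1{\delta Y}\right)
\int_P^{2P}\left(\|F(x,\cdot)\|^2+\|Y\partial_xF(x,\cdot)\|^2\right)\dif x.
\]
\end{lemma}

\begin{proof}
Cut $(P,2P]$ into intervals $I$ with $Y\le|I|\le2Y$. For $n,y\in I$ we have
$|F(n,n)|\le|F(y,n)|+\int_I|\partial_xF(x,n)|\dif x$. Squaring, using Cauchy's
inequality and averaging over $y\in I$, we get
\[
|F(n,n)|^2\ll\frac1Y\int_I\left(|F(x,n)|^2+|Y\partial_xF(x,n)|^2\right)\dif x.
\]
Sum over $n\in I$, apply \eqref{LS} for each fixed $x$, and sum over $I$.
\end{proof}

For $k\ge1$, let $\chi_k$ be the Dirichlet character modulo $4k$ that equals the
Jacobi symbol $\leg kn$ at odd $n>0$. Define
\[
f_{h,k}(n)=\chi_k(n)\,e\left(\frac{h^3\bar n}{k^2}\right)
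\]
if $(n,2k)=1$, and $f_{h,k}(n)=0$ otherwise. This function has period $4k^2$.
The next lemma is the key to the proof.

\begin{lemma}\label{orth}
Suppose that an odd prime $\ell$ divides $k$ exactly once and does not divide
$k'$. Then $f_{h,k}$ and $f_{h',k'}$ are orthogonal for all integers $h,h'$.
\end{lemma}

\begin{proof}
Put $k=\ell k_1$. By quadratic reciprocity and the Chinese remainder theorem,
$f_{h,k}(n)\overline{f_{h',k'}(n)}$ is the product of
$\leg n\ell e\bigl(h^3\overline{k_1^2n}/\ell^2\bigr)$ and a function of period
$4k_1^2k'^2$. This period is prime to $\ell$, so it is enough to show that the
first factor has mean zero. Substituting $t=\overline{k_1^2n}$, we must show that
\[
\sum_{t\bmod\ell^2}\leg t\ell e\left(\frac{h^3t}{\ell^2}\right)=0.
\]
If $\ell\mid h$, the exponential equals $1$ and this is clear. If $\ell\nmid h$,
the shift $t\mapsto t+\ell$ multiplies the sum by $e(h^3/\ell)\ne1$, so the sum
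again vanishes.
\end{proof}

We also need to count solutions of a cubic congruence. The method is that of
\cite[Lemma 3]{HB}.

\begin{lemma}\label{cubes}
Let $k=rm$, where $m$ is square-free and $(r,m)=1$. If $1\le J\le H$, then
\[
\sum_{\substack{|h|,|h'|\le H\\ h^3\equiv h'^3\bmod k^2}}
\left(1+\frac{|h-h'|}J\right)^{-3}
\ll k^\varepsilon H\left(1+\frac{Jr^{2/3}}{k^2}\right).
\]
\end{lemma}

\begin{proof}
The terms with $h=0$ contribute $O(H)$. Fix $h\ne0$ and let $d=(h^3,k^2)$. Then
$h=d_0u$ and $h'=d_0u'$ with integers $u,u'$, and the congruence becomes
\[
(d_0^3/d)\,u'^3\equiv(d_0^3/d)\,u^3\pmod{k^2/d}.
\]
The right-hand side equals $h^3/d$, which is prime to the modulus. Hence
$u'\bar u$ is one of the at most $3^{\omega(k)}$ cube roots of unity modulo
$k^2/d$, and $h'$ lies in at most $3^{\omega(k)}$ classes modulo $d_0k^2/d$. Each
class contributes $O(1+Jd/(d_0k^2))$. A given $d$ arises from at most $2H/d_0$
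values of $h$, so the terms with $h\ne0$ contribute
\[
\ll3^{\omega(k)}H\sum_{d\mid k^2}\left(1+\frac J{k^2}\cdot\frac d{d_0^2}\right).
\]
The function $d/d_0^2$ is multiplicative. It is always at most $d^{1/3}$, and it
is at most $1$ for cube-free $d$. Since $m^2$ is cube-free, we get
$d/d_0^2\le r^{2/3}$ for $d\mid r^2m^2$. The divisor bound completes the proof.
\end{proof}

\section{Estimation of $\mathcal C$ and $\mathcal P_2$}\label{secondary}

Adequate bounds for these sums are known, see \cite[Lemma 5.1]{Yo} and
\cite[Section 5]{BZ}. We include short proofs to keep the paper self-contained.

\begin{lemma}\label{cond}
We have $\mathcal C\ll AB$.
\end{lemma}

\begin{proof}
The conductor divides $\Delta$, and a prime dividing $\Delta$ exactly once
divides the conductor. Therefore
\[
0\le\log\frac{|\Delta|}{N_E}\le2\sum_{p^j\mid\Delta,\ j\ge2}\log p.
\]
Fix $p^j$ with $j\ge2$. We count the positive $a\ll A$ and $b\ll B$ with
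$p^j\mid\Delta$. If $p\nmid6a$, then $b$ lies in at most two classes modulo
$p^j$. There are $O(A/p)$ other values of $a$. For each of them, two solutions
$b,b'$ satisfy $p^j\mid432(b-b')(b+b')$, so $b'\equiv\pm b$ to a modulus
$\gg p^{j/2}$. The number of pairs is thus $O(ABp^{-1-j/2}+A)$. By Chebyshev's
estimate,
\[
\mathcal C\ll\sum_{p^j\ll X,\ j\ge2}\left(\frac{AB}{p^{1+j/2}}+A\right)\log p
\ll AB+AX^{1/2}\ll AB.\qedhere
\]
\end{proof}

\begin{lemma}\label{squares}
If the support of $\hat\phi$ lies in $[-1,1]$, then $\mathcal P_2\ll AB$.
\end{lemma}

\begin{proof}
The sum $\sum_{b\bmod p}\leg{(u+b)(v+b)}p$ equals $p-1$ if $u\equiv v\pmod p$,
and $-1$ otherwise. Opening the square, we obtain
\[
\sum_{b\bmod p}\left(\lambda_{a,b}(p)^2-p\right)=p\,(M-2p),
\]
where $M$ counts the solutions of $(x-y)(x^2+xy+y^2+a)\equiv0\pmod p$. If
$p\nmid6a$, the second factor defines a non-singular conic, so $M=2p+O(1)$. In
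that case a complete period contributes $O(p)$. Each single term is also $O(p)$,
so the sum of $\lambda_{a,b}(p)^2-p$ over any $O(B)$ consecutive $b$ is
$O(B+p^2)$. For the $O(A/p)$ values of $a$ divisible by $p$, we use the trivial
bound $O(Bp)$. Partial summation in $b$ now gives
\[
\mathcal P_2\ll\sum_{p\le X^{1/2}}\frac{\log p}{p^2}\left(AB+Ap^2\right)\ll AB.
\qedhere
\]
\end{proof}

\section{A general mean value estimate}\label{meanvalue}

The bound for $\mathcal P_1$ will come from the following result.

\begin{theorem}\label{mean}
Let $P\ge3$, $K\ge1$ and $H^3\ge PK^2$. Let $V_{h,k}$ be smooth functions on
$[P,2P]$ with $V_{h,k}^{(j)}\ll P^{-j}$ for $j=0,1,2$, uniformly in $h$ and $k$.
Put
\[
T(p)=\sum_{K/2<k\le K}\ \sum_{|h|\le H}\leg kp
e\left(-\frac{h^3\bar k^2}p\right)V_{h,k}(p).
\]
Then
\begin{equation}\label{meanbound}
\sum_{P<p\le2P}|T(p)|^2\ll K^\varepsilon
\left(HKP+HK^{1/3}P^{4/3}+\frac{H^4K^3}P+\frac{H^4K^{5/3}}{P^{2/3}}\right).
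\end{equation}
\end{theorem}

\begin{proof}
Write $k=rm$, where $m$ is the product of the odd primes dividing $k$ exactly
once. Let $\mathcal K_r$ be the set of $k\in(K/2,K]$ with a given value of $r$,
so that $\#\mathcal K_r\le K/r$. Define
\begin{equation}\label{Fdef}
F_r(x,n)=\sum_{k\in\mathcal K_r}\ \sum_{|h|\le H}
f_{h,k}(n)\,e\left(-\frac{h^3}{k^2x}\right)V_{h,k}(x).
\end{equation}
By \eqref{recip}, we have $T(p)=\sum_rF_r(p,p)$. Every $r$ that occurs is at most
$K$ and has the form $u^2v^3$ or $2u^2v^3$, whence $\sum_rr^{-1/2}\ll\log2K$. We
apply Cauchy's inequality with the weights $r^{-1/2}$ and then extend the sum
from primes to all integers. This gives
\begin{equation}\label{cauchy}
\sum_{P<p\le2P}|T(p)|^2\ll(\log2K)^2\,\max_r\ r\sum_{P<n\le2P}|F_r(n,n)|^2.
\end{equation}

Fix $r$. As a function of $n$, $F_r$ is a combination of exponentials
$e(n\theta)$, where $\theta$ runs over fractions with denominator $4r^2m^2$ and
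$m\le K/r$. Two such fractions that are distinct modulo $1$ are at least
$(4r^2m^2m'^2)^{-1}$ apart. We may therefore use Lemma~\ref{sieve} with
\[
\delta=\frac{r^2}{4K^4},\qquad Y=\frac{P^2K^2}{H^3}\le P.
\]
The function $Y\partial_xF_r$ is again of the form \eqref{Fdef}, with $V_{h,k}$
replaced by
\[
YV_{h,k}'(x)+\frac{2\pi i\,h^3Y}{k^2x^2}\,V_{h,k}(x),
\]
and $h^3Y/(k^2x^2)\ll1$ by the choice of $Y$. So if $G$ denotes either $F_r$ or
$Y\partial_xF_r$, then $G$ has the form \eqref{Fdef} with weights $U_{h,k}$ that
satisfy $U_{h,k}\ll1$ and $U_{h,k}'\ll1/P$.

We now bound $\|G(x,\cdot)\|$. If $rm$ and $rm'$ are distinct elements of
$\mathcal K_r$, some odd prime not dividing $r$ divides exactly one of the
square-free numbers $m,m'$. By Lemma~\ref{orth}, the parts of $G$ belonging to
different $k$ are orthogonal. For a single $k$ and any complex numbers $c_h$,
putting $t=\bar n$ and dropping the coprimality condition gives
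\[
\Bigl\|\sum_hc_hf_{h,k}\Bigr\|^2
\le\frac1{k^2}\sum_{t\bmod k^2}
\Bigl|\sum_hc_h\,e\Bigl(\frac{h^3t}{k^2}\Bigr)\Bigr|^2
=\sum_{h^3\equiv h'^3\bmod k^2}c_h\overline{c_{h'}}.
\]
Consequently,
\[
\int_P^{2P}\|G(x,\cdot)\|^2\dif x\le\sum_{k\in\mathcal K_r}
\sum_{\substack{|h|,|h'|\le H\\ h^3\equiv h'^3\bmod k^2}}
\int_P^{2P}e\left(\frac{h'^3-h^3}{k^2x}\right)
U_{h,k}(x)\overline{U_{h',k}(x)}\dif x.
\]
The last integral is trivially $O(P)$. For $h\ne h'$, one integration by parts
shows that it is also $O(P^2K^2/|h^3-h'^3|)$. Since $|h^3-h'^3|\ge|h-h'|^3/4$,
the integral is
\[
\ll P\left(1+\frac{|h-h'|}J\right)^{-3},\qquad\text{where }J=(PK^2)^{1/3}\le H.
\]
Lemma~\ref{cubes} now yields
\[
\int_P^{2P}\|G(x,\cdot)\|^2\dif x
\ll K^\varepsilon\,\frac{HKP}r\left(1+\frac{P^{1/3}r^{2/3}}{K^{4/3}}\right),
\]
and so, by Lemma~\ref{sieve},
\[
r\sum_{P<n\le2P}|F_r(n,n)|^2\ll K^\varepsilon HKP
\left(1+\frac{H^3K^2}{r^2P^2}\right)
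\left(1+\frac{P^{1/3}r^{2/3}}{K^{4/3}}\right).
\]
Multiply out. One term contains a positive power of $r$, and there we use
$r\le K$. In the others we use $r\ge1$. Inserting the result in \eqref{cauchy}
proves \eqref{meanbound}.
\end{proof}

\section{Estimation of $\mathcal P_1$}\label{final}

Choose $\nu<17/24$ so that $\hat\phi$ vanishes outside $[-\nu,\nu]$. Let
$3\le P\le X^\nu$ and $P<p\le2P$, and set
\[
H=X^\varepsilon P/A,\qquad K_0=X^\varepsilon P/B.
\]
Since $\hat w$ is a Schwartz function, the terms of \eqref{Sdef} with $|h|>H$ or
$|k|>K_0$ contribute $O(X^{-1})$. The terms with $k=0$ vanish. The remaining
terms, if there are any, fall into $O(\log X)$ blocks $K/2<\pm k\le K$ with
$1\le K\le K_0$. Up to the factor $\leg{\pm1}p$, each block is a sum $T(p)$ with
\[
V_{h,k}(x)=\hat w\left(\frac{hA}x,\pm\frac{kB}x\right).
\]
The operator $x\,\mathrm d/\mathrm dx$ acts here as $-u\partial_u-v\partial_v$
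acts on $\hat w(u,v)$, and the latter preserves the Schwartz class. Hence
$V_{h,k}^{(j)}\ll P^{-j}$ uniformly in $h$ and $k$. Also $PK^2\le H^3$, because
$A^3=B^2$. Theorem~\ref{mean} therefore applies and gives
\[
\frac1{P^2}\sum_{P<p\le2P}|S(p)|^2\ll X^{9\varepsilon}
\left\{\frac P{X^{5/6}}+\left(\frac P{X^{3/4}}\right)^{2/3}
+\left(\frac P{X^{17/24}}\right)^4+\left(\frac P{X^{13/18}}\right)^3\right\}.
\]
The smallest of $5/6$, $3/4$, $17/24$ and $13/18$ is $17/24$. For small enough
$\varepsilon$, the right-hand side is thus $O(X^{-2\eta})$ with some
$\eta=\eta(\nu)>0$. By Cauchy's inequality,
\[
\sum_{P<p\le2P}\frac{|S(p)|}{p^{3/2}}\ll X^{-\eta}.
\]
Summing over $P=3,6,12,\dots$ and recalling \eqref{poisson}, we arrive at
\[
\mathcal P_1\ll AB\sum_{3<p\le X^\nu}\frac{\log p}{p^{3/2}}\,|S(p)|
\ll ABX^{-\eta}(\log X)^2\ll AB.
\]
Together with \eqref{start} and Lemmas~\ref{cond} and \ref{squares}, this proves
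Theorem~\ref{main}. \qed

\section{Notes}

We bounded $\mathcal P_1$ with absolute values around the contribution of each
prime. No cancellation between different primes is needed, which is why the
zeros of Dirichlet $L$-functions never enter. Heath-Brown's argument \cite{HB}
shares this feature, but it takes the sum over $k$ outside the absolute value and
so discards the symbol $\leg kp$. Here that sum stays inside, and the symbol is
what makes Lemma~\ref{orth} true when $\ell\mid h$. This case covers terms such
as those with $k\mid h$, for which $e(h^3\bar p/k^2)$ does not oscillate at all.
In \cite{BZ} such terms belong to the separately treated part that sets the limit
$7/10$.

Our limit $17/24$ comes from the term $H^4K^3/P$ in \eqref{meanbound}, that is,
from the trivial lower bound for the spacing of fractions with square
denominators. Sharper large sieve inequalities for such fractions are known, see
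\cite{BZsq,BCLZ}. They may well give a larger support when used in place of
\eqref{LS}, but we have not pursued this.

\end{document}
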